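\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ts}{\theta^{\star}_S}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\expit}{expit}

\title{Efficient fractional imputation of left-censored mediators\\ with a fixed, minimal number of imputations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a mediator is left-censored at an assay's limit of quantification, fractional imputation gives each censored participant $S$ candidate values, drawn once, and reweights them within an EM algorithm. Jiang, Hughes and Hejazi (2026) showed that the limit of this algorithm approaches the maximum likelihood estimator (MLE) as $S\to\infty$. We show that $S$ need not grow, and we determine how small it can be. For a Gaussian mediator and a logistic outcome, with any number of covariates, five suitably drawn candidates give geometric convergence to a point within $O_P(n^{-1})$ of the global MLE. Redrawing them gives convergence to the MLE itself. No unimodality or compactness is assumed. Five is optimal: on an open set of parameter values, four candidates drawn once, without bias and independently across participants, cannot reproduce the MLE to first order. The upper bound extends to general regular models, in which two candidates suffice if the weights are squared and the draws are balanced across participants. The resulting estimators of the natural direct and indirect effects have the same limit law as those based on the MLE.
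\end{abstract}

\section{Introduction}

Causal mediation analysis asks how much of a treatment's effect passes through an intermediate variable. In infectious disease trials that variable is often a viral load, and a large share of its values may fall below the lower limit of quantification. The likelihood contribution of each such participant is an integral over the unobserved mediator.

Jiang, Hughes and Hejazi (2026), henceforth JHH, meet this problem in the ACTIV-2 trial and treat it by the parametric fractional imputation of Kim (2011). Each censored value is replaced by $S$ candidates, which are kept throughout the EM iterations while their weights change. Theorem~1 of JHH states that the iterates converge to a stationary point $\ts$, and that $\ts$ approaches the MLE as $S\to\infty$. It gives no rate and does not relate $S$ to the sample size $n$. Its proof reaches the MLE by assuming a compact parameter space and a unimodal imputed likelihood.

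The number of draws needed by such methods has been studied mostly for simulated likelihood. With independent draws from a fixed proposal, equivalence with the MLE holds when $S/\sqrt n\to\infty$, and a bias generally remains otherwise (Lee, 1995). Quadrature lowers the requirement to order $\log n$ when its error decays exponentially (Griebel et al., 2019). For a related importance sampling scheme, Capp\'e et al.\ (2002) showed that drawing at a consistent preliminary estimate greatly weakens the growth required of $S$, although $S$ still diverges. Simulated scores allow a fixed $S$ at the price of added variance (Hajivassiliou and McFadden, 1998). Recent stochastic gradient methods recover full efficiency by drawing afresh at each of a diverging number of iterations (Frazier et al., 2026; see also Mendes, 2026), and so do not work from one completed data set. We know of no earlier result giving a fixed $S$ for which the limit of the fractional-imputation EM algorithm is efficient, or a lower bound on such an $S$.

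\textbf{Contributions:} First, we replace the limit $S\to\infty$ by $S=r+1$, where $r$ is the dimension of the complete-data score as a function of the mediator (Theorem~\ref{thm:main}). Only the choice of candidates and of their initial weights changes. In the logistic--Gaussian model $r=4$, and we verify every hypothesis, including identification and the existence of a suitable starting value. Second, we couple the draws so that the completed data are also first-order equivalent to infinite imputation for other analyses. With this coupling and squared weights, $S=2$ suffices whatever the value of $r$ (Theorem~\ref{thm:bal}). Third, we prove that five cannot be lowered to four in the logistic--Gaussian model when the weighting step is unchanged (Theorem~\ref{thm:low}).

Several ingredients are borrowed. Calibrating fractional weights to the score is an idea of Kim (2011); see also Yang and Kim (2016). Lemma~\ref{lem:rule} is a classical consequence of the theory of moment sets (Karr, 1983; Winkler, 1988), and our construction uses the random move of Deville and Till\'e (2004). Balancing simulation noise across a sample appears in Chauvet et al.\ (2011) and Forneron (2019); we do it by Latin hypercube sampling (McKay et al., 1979). Powers of the weights are used by Ueda and Nakano (1998) and by Li and Turner (2016), who note that they can offset Monte Carlo bias.

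Section~\ref{sec:id} sets out the model and its identification. Section~\ref{sec:est} presents the algorithm and the three theorems, and Section~\ref{sec:disc} discusses their limits. All proofs are in the Supplementary Materials.

\section{Identification framework}\label{sec:id}

\subsection{Observed data and likelihood}

Let $X$ collect a binary treatment $A$ and baseline covariates $\boldsymbol L$. Let $M^\dagger\in\R$ be the latent mediator, $Y$ the outcome and $\lambda$ the limit of quantification. We observe $n$ independent copies of $O=(X,M,Y,C)$, where $M=\max(M^\dagger,\lambda)$ and $C=\mathbb I(M^\dagger>\lambda)$. The complete-data density is
\[
p_\theta(y,m\mid x)=\P(y\mid m,x;\theta)\,f(m\mid x;\theta)>0,\qquad \theta\in\Omega\subset\R^d ,
\]
with true value $\theta_0$. For participant $i$, write $p_{i,\theta}(m)=p_\theta(Y_i,m\mid X_i)$ and $s_{i,\theta}=\nabla\log p_{i,\theta}$. Let $\nu_{i,\theta}$ be the conditional law of $M_i^\dagger$ given $O_i$; it is a point mass when $C_i=1$. We abbreviate $\int h\,d\nu$ to $\nu h$, and we drop $i$ for a generic participant. The observed-data log-likelihood is
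\[
\ell(\theta)=\sum_{i:C_i=1}\log p_{i,\theta}(M_i)+\sum_{i:C_i=0}\log\int_{-\infty}^{\lambda}p_{i,\theta}(m)\,dm ,
\]
and $\hat\theta$ denotes its global maximizer. The complete-data and observed-data information matrices are (Louis, 1982)
\[
\J=-\E\,\nabla^2\log p_{\theta_0},\qquad \I=\J-\E\Var_{\nu_{\theta_0}}(s_{\theta_0}).
\]

\begin{assumption}[\textit{Regular model}]\label{ass}
\leavevmode
\begin{enumerate}[(i)]
\item $\Omega$ is open and convex, and $\log p_\theta$ is concave and four times continuously differentiable in $\theta$.
\item There are a function $G(x,y,m)\ge1$ and a constant $c>0$ such that $\|\nabla^k\log p_\theta\|\le G^k$ for $1\le k\le4$ and $\theta$ near $\theta_0$, with $\E G^4<\infty$ and $\E\{(1-C)e^{cG}\}<\infty$.
\item $\I$ is positive definite. For each $\epsilon>0$ there is $\eta>0$ such that, with probability tending to one, $\sup_{\|\theta-\theta_0\|\ge\epsilon}\ell(\theta)\le\ell(\theta_0)-\eta n$.
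\end{enumerate}
\end{assumption}

Concavity is required only of the complete-data log-likelihood, and $\ell$ may have several local maxima. We say that the model has \emph{score dimension} $r$ if, for every $(x,y,\theta)$, the coordinates of $m\mapsto s_\theta(m)$ and the constant $1$ span a space of dimension at most $r+1$. One may always take $r=d$.

\subsection{Identification in the logistic--Gaussian model}

Our main example is
\begin{equation}\label{model}
M^\dagger\mid X=x\sim\mathrm{Norm}(\beta^\top x_M,\sigma^2),\qquad
\P(Y=1\mid m,x)=\pi(m):=\expit\{\alpha_0^\top x_0+\alpha_1^\top x_1\,\psi(m)\},
\end{equation}
where $\psi(m)=m$ or $\psi(m)=e^m$. The first choice suits a log viral load such as that of ACTIV-2, and the second covers the log-normal simulation design of JHH. The vectors $x_M,x_0,x_1$ are features of $(A,\boldsymbol L)$ and may include interactions. We identify $X$ with their concatenation. Each has first coordinate $1$ and a nonsingular second-moment matrix, and each is sub-Gaussian when $A$ is set to either value. Following Olsen (1978), we use the parameter $\theta=(\alpha_0,\alpha_1,\gamma,\kappa)$ with $\gamma=\beta/\sigma$ and $\kappa=1/\sigma>0$. It is otherwise unrestricted.

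\begin{proposition}\label{prop}
Model \eqref{model} is identified from the observed data, satisfies Assumption~\ref{ass} at every $\theta_0$, and has score dimension $4$. Moreover $\sqrt n(\hat\theta-\theta_0)\Rightarrow\mathrm{Norm}(0,\I^{-1})$. Let $\tilde\theta$ combine the Tobit regression of $M$ on $x_M$ with the logistic regression of $Y$ among uncensored participants. Then $\tilde\theta-\theta_0=O_P(n^{-1/2})$.
\end{proposition}

Both regressions are concave maximizations, so $\tilde\theta$ needs no initial guess. Under the usual identification conditions (Pearl, 2001), the natural direct and indirect effects are $\E(\phi_{10}-\phi_{00})$ and $\E(\phi_{11}-\phi_{10})$ evaluated at $\theta_0$, where
\[
\phi_{aa'}(\boldsymbol L;\theta)=\int\P(Y=1\mid m,a,\boldsymbol L;\theta)\,f(m\mid a',\boldsymbol L;\theta)\,dm .
\]

\section{Estimation and inference}\label{sec:est}

\subsection{Fractional imputation and EM algorithm}

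Let $\tilde\theta$ be a pilot estimator computed from the observed data, and put
\[
\delta_n=\|\tilde\theta-\hat\theta\|,\qquad \nu_i=\nu_{i,\tilde\theta},\qquad s_i=s_{i,\tilde\theta},\qquad \Lambda_{i,\theta}=p_{i,\theta}/p_{i,\tilde\theta}.
\]
A \emph{rule} for a censored participant is a random probability measure $R_i=\sum_{j=1}^Sb_{ij}\delta_{m_{ij}}$ on $(-\infty,\lambda]$. Its atoms $m_{ij}$ are the candidates, and the $b_{ij}$ are their initial weights. Write $\E_*$ for expectation given the data. The rule is \emph{unbiased} if $\E_*R_i=\nu_i$. It is \emph{calibrated} if $\xi_i:=R_is_i-\nu_is_i$ is almost surely zero. The average calibration error is
\[
v_n=\frac1n\sum_{i:C_i=0}\E_*\|\xi_i\|^2 .
\]

\begin{algorithm}[ht]
\caption{EM algorithm with a fixed number of fractional imputations}\label{alg}
\textbf{Input:} A pilot $\tilde\theta$ and an exponent $\tau\in\{1,2\}$. Set $\theta^{(0)}=\tilde\theta$.

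\textbf{1. Imputation step:} Draw a rule $R_i$ for each censored participant. Put $R_i=\delta_{M_i}$ for the others.

\textbf{2. Weighting step:} Form $W_{i,\theta}=\sum_jw_{ij}(\theta)\delta_{m_{ij}}$ at $\theta=\theta^{(t)}$, where
\[
w_{ij}(\theta)\propto b_{ij}\,\Lambda_{i,\theta}(m_{ij})^\tau,\qquad \textstyle\sum_jw_{ij}(\theta)=1 .
\]

\textbf{3. M-step:} Let $\theta^{(t+1)}$ maximize $Q^\star(\theta\mid\theta^{(t)})=\sum_iW_{i,\theta^{(t)}}\log p_{i,\theta}$ over $\Omega$.

\textbf{4. Iteration:} Increase $t$ by one and repeat Steps 2 and 3 with the same candidates.
\end{algorithm}

\textbf{Remark 1:} For $\tau=1$, Steps 2--4 are those of JHH, with the fixed number $p_{i,\tilde\theta}(m_{ij})/b_{ij}$ in place of the proposal density. For either exponent, Jensen's inequality shows that the iterations never decrease the imputed log-likelihood
\[
\ell^\star(\theta)=\frac1\tau\sum_{i=1}^n\log R_i(\Lambda_{i,\theta}^\tau).
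\]

\textbf{Remark 2:} For an unbiased rule, the law of total variance gives
\begin{equation}\label{ltv}
\Var_{\nu_i}(s_i)=\E_*\Var_{R_i}(s_i)+\E_*\xi_i\xi_i^\top .
\end{equation}
The left side is the information lost to censoring, and the first term on the right is the part of that loss which $\ell^\star$ registers when $\tau=1$. The last term therefore measures both the simulation noise in the score and the error in the curvature. Calibration removes the two together.

\begin{lemma}\label{lem:rule}
In a model of score dimension $r$, every censored participant has an unbiased, calibrated rule with at most $r+1$ atoms.
\end{lemma}

Let $\rho_0<1$ be the largest eigenvalue of $\Id-\J^{-1}\I$, which is the rate of the exact EM algorithm, and let $\|u\|_\I^2=u^\top\I u$. For a random rate $\epsilon_n$, the symbol $O_P(\epsilon_n)$ stands for $\epsilon_n$ times a tight sequence.

\begin{theorem}\label{thm:main}
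Let Assumption~\ref{ass} hold and take $\tau=1$. Suppose that the rules are unbiased and independent given the data, and that $\delta_n$ and $v_n$ tend to zero in probability. Fix $\rho\in(\rho_0,1)$.
\begin{enumerate}[(a)]
\item With probability tending to one, the iterates of Algorithm~\ref{alg} are well defined and converge to a stationary point $\ts$ of $\ell^\star$, with
\[
\|\theta^{(t)}-\ts\|_\I\le\rho^t\,\|\tilde\theta-\ts\|_\I\qquad\text{for all }t\ge0 .
\]
Moreover, $-n^{-1}\nabla^2\ell^\star(\ts)\to\I$ in probability.
\item The limit satisfies
\[
\|\ts-\hat\theta\|=O_P\big\{\delta_n^3+v_n\delta_n+(\delta_n+v_n^{1/2})\,n^{-1/2}\big\}.
\]
\item Use calibrated rules, fix $T\ge1$, and put $\vartheta_0=\tilde\theta$. Obtain $\vartheta_{k+1}$ from $T$ iterations of Algorithm~\ref{alg} with pilot $\vartheta_k$ and fresh rules, but keep $\vartheta_k$ if an M-step is undefined or the result lowers $\ell$. For a set of samples whose probability tends to one, $\vartheta_k\to\hat\theta$ almost surely as $k\to\infty$, with $n$ and $S$ fixed.
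\end{enumerate}
In particular, in model \eqref{model}, the pilot of Proposition~\ref{prop} and $S=5$ give $\ts=\hat\theta+O_P(n^{-1})$.
\end{theorem}

The proof is in Section~\ref{s:main}. With calibrated rules the bound in (b) is $\delta_n^3+\delta_nn^{-1/2}$, so any pilot with error $o_P(n^{-1/6})$ yields an estimator equivalent to the MLE. With a root-$n$ pilot, any diverging number of iterations gives this equivalence, and $O(\log n)$ iterations reach the $O_P(n^{-1})$ accuracy. Part (c) recovers the exact conclusion of JHH's theorem without letting $S$ grow.

\textbf{Remark 3:} The term $v_n$ allows an implementation with no integrals. Draw $N$ independent values from $\nu_i$, give them equal weights, and apply the elimination move of Section~\ref{s:rule} until at most $r+1$ remain. The move preserves $R_is_i$ and the mean measure, so the rule is unbiased and $v_n=O_P(1/N)$. With a root-$n$ pilot, any $N\to\infty$ gives equivalence with the MLE. Only the $r+1$ survivors enter the iterations and the completed data.

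\subsection{Estimation of target estimands after fractional imputation}

The completed data are also used to average functions other than the score. Say that a measurable $h(x,y,m)$ has \emph{moderate growth} if $|h|e^{-\eta G}$ is bounded on $\{m\le\lambda\}$ for every $\eta>0$. In model \eqref{model} this includes every function that grows at most exponentially in $(x,m)$.

\begin{theorem}\label{thm:bal}
Let Assumption~\ref{ass} hold and let $\delta_n=O_P(n^{-1/2})$. Consider either
\begin{enumerate}[(I)]
\item $\tau=1$, with unbiased rules such that $v_n\to0$ in probability; or
\item $\tau=2$ and $S=2$, with $R_i$ giving weight $1/2$ to each of two independent draws from $\nu_i$.
\end{enumerate}
The rules can be coupled across participants, without changing their individual laws, so that Theorem~\ref{thm:main}(a) holds, $\ts-\hat\theta=o_P(n^{-1/2})$, and
\begin{equation}\label{allh}
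\frac1n\sum_{i=1}^n\big(W_{i,\ts}h-\nu_{i,\hat\theta}h\big)=o_P(n^{-1/2})
\end{equation}
for every $h$ of moderate growth. The coupling does not depend on $h$. In case (I), Theorem~\ref{thm:main}(b) continues to hold.
\end{theorem}

The second term in \eqref{allh} is what infinitely many imputations would give at the exact MLE. Case (II) works because two independent draws carry half of $\Var_{\nu_i}(s_i)$ on average, and squaring the weights doubles its contribution to the curvature. The coupling then removes the noise.

\begin{corollary}\label{cor}
In model \eqref{model}, use the pilot of Proposition~\ref{prop} with either five calibrated candidates or scheme (II). Let $\phi$ be $\phi_{10}-\phi_{00}$ or $\phi_{11}-\phi_{10}$, and put $\Psi=\E\phi(\boldsymbol L;\theta_0)$ and $\dot\Psi=\E\nabla\phi(\boldsymbol L;\theta_0)$. Then
\[
\sqrt n\Big\{\frac1n\sum_{i=1}^n\phi(\boldsymbol L_i;\ts)-\Psi\Big\}\Rightarrow\mathrm{Norm}\big(0,\ \Var\phi(\boldsymbol L;\theta_0)+\dot\Psi^\top\I^{-1}\dot\Psi\big),
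\]
which is also the limit obtained with $\hat\theta$ in place of $\ts$.
\end{corollary}

Since $-n^{-1}\nabla^2\ell^\star(\ts)$ estimates $\I$, ordinary Wald intervals are valid for these estimators.

\subsection{The smallest number of imputations}

We now work in model \eqref{model} with $\tau=1$. Call $(x,\theta)$ \emph{$S$-calibrable} if, with $\theta$ as the pilot, a censored participant with covariates $x$ and $Y=0$ has an unbiased, calibrated rule with at most $S$ atoms. Let $\Omega_S$ be the set of $\theta$ for which $(x,\theta)$ is not $S$-calibrable for some $x$ in the support of $X$. By Lemma~\ref{lem:rule}, $\Omega_5$ is empty.

\begin{theorem}\label{thm:low}
\leavevmode
\begin{enumerate}[(a)]
\item The set $\Omega_4$ is open and nonempty. If $\psi(m)=m$, then $\Omega_3$ contains every $\theta$ with $\alpha_1\ne0$.
\item Let $\theta_0\in\Omega_S$. For any consistent pilot, and any unbiased rules with at most $S$ atoms that are independent given the data,
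\[
\lim_{\epsilon\downarrow0}\ \limsup_{n\to\infty}\ \P\big(\ell^\star\text{ has a stationary point within }\epsilon n^{-1/2}\text{ of }\hat\theta\big)=0 .
\]
\item Let $\theta_0\in\Omega_S$. Choose at most $S$ candidates per censored participant, and their initial weights, in any way whatever. Let $\theta^\star$ be any consistent estimator. The following two statements cannot both hold in probability:
\begin{gather}
\frac1n\sum_{i:C_i=0}W_{i,\theta^\star}h\to\E\{(1-C)h(X,Y,M^\dagger)\}\quad\text{for all continuous $h$ of polynomial growth},\label{faith}\\
-n^{-1}\nabla^2\ell^\star(\theta^\star)\to\I .\label{info}
\end{gather}
\end{enumerate}
\end{theorem}

Thus five is the least $S$ for which Theorem~\ref{thm:main} yields equivalence with the MLE at every $\theta_0$. Part (c) allows arbitrary proposals, quadrature, dependence between participants and knowledge of the MLE. It says that on $\Omega_4$ a four-candidate data set misrepresents either the distribution of the mediator or the precision of the estimate. Five candidates achieve both \eqref{faith} and \eqref{info}, by Theorem~\ref{thm:bal}(I). Two is likewise the least number when the exponent may be changed: for $S=1$ all weights equal one, so \eqref{faith} forces the limit in \eqref{info} to be $\J\ne\I$.

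\section{Discussion}\label{sec:disc}

The fractional-imputation EM algorithm can attain the efficiency of maximum likelihood with a number of imputations that does not depend on the sample size. In the logistic--Gaussian model the least such number is five for the usual weights, and squared weights bring it down to two.

Our results have several limits. Like Theorem~1 of JHH, they concern a parametric model, and they do not cover the semi-parametric density estimator in that paper. Outside model \eqref{model}, a consistent pilot must be supplied. The saving lies in the size of the completed data set and the cost of each iteration, since calibration still requires one accurate evaluation of the conditional score. The coupling in Theorem~\ref{thm:bal} is an asymptotic construction, and \eqref{allh} is proved for fixed $h$, not for functions fitted by machine learning. We have not studied finite-sample performance. Finally, we do not determine $\Omega_4$ completely: four candidates may suffice at some parameter values with $\alpha_1\neq0$, although they do not suffice at all of them.

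\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary Materials}

Throughout, $\lesssim$ hides a nonrandom constant that does not depend on $n$, $i$ or the pilot.

\section{Proof of Proposition~\ref{prop}}

Up to a constant, $\log p_\theta=\log\P(y\mid m,x;\alpha)+\log\kappa-(\kappa m-\gamma^\top x_M)^2/2$, which is smooth and concave. Its gradients in $\alpha$, $\gamma$ and $\kappa$ are
\[
\{y-\pi(m)\}\,(x_0,\ x_1\psi(m)),\qquad(\kappa m-\gamma^\top x_M)\,x_M,\qquad\kappa^{-1}-m(\kappa m-\gamma^\top x_M).
\]
Because the features contain intercepts, these coordinates and the constant span the same space as
\begin{equation}\label{span}
1,\qquad m,\qquad m^2,\qquad\pi(m),\qquad\{y-\pi(m)\}\psi(m).
\end{equation}
So the score dimension is $4$. On any compact subset of $\Omega$, the derivative bounds of Assumption~\ref{ass}(ii) hold with $G$ a multiple of $1+\|x\|^2+m^2+\psi(m)^2$. Since $X$ and $M^\dagger$ are sub-Gaussian, $G$ has all moments. On $\{m\le\lambda\}$ we have $G\lesssim1+\|x\|^2+m^2$, which gives the exponential moment.

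Write $\ell=\ell_1+\ell_2$, where
\begin{align*}
\ell_1&=\sum_{C_i=1}\log p_{i,\theta}(M_i)+\sum_{C_i=0}\log\Phi(\kappa\lambda-\gamma^\top X_{M,i}),\\
\ell_2&=\sum_{C_i=0}\log\P_\theta(Y_i\mid C_i=0,X_i)\le0 .
\end{align*}
Here $\ell_1$ is the sum of the Tobit and complete-case logistic log-likelihoods. Each of the three pieces is a correctly specified marginal or conditional log-likelihood, so its expectation is maximized at $\theta_0$.

The function $\ell_1$ is concave, because $\Phi$ is log-concave. In a direction $(\alpha_0',\alpha_1',\gamma',\kappa')$, its expected negative Hessian per participant is at least
\[
\E\,C\big[\pi(1-\pi)\{\alpha_0'^\top X_0+\alpha_1'^\top X_1\psi(M)\}^2+(\kappa'M-\gamma'^\top X_M)^2+(\kappa'/\kappa)^2\big].
\]
This is positive for a nonzero direction, since $\P(C=1\mid X)>0$ and $\psi(M)$ is nondegenerate given $X$ and $C=1$. Hence $\theta_0$ is the unique maximizer of $\E\ell_1$, and so of $\E\ell$. This proves identification and $\I\succ0$. The maximizer $\tilde\theta$ of the smooth concave function $\ell_1$ is root-$n$ consistent by the usual Taylor expansion.

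It remains to prove separation. The following statements hold with probability tending to one. On a small sphere around $\theta_0$ we have $\ell_1(\theta)-\ell_1(\theta_0)\le-\eta n$ for some $\eta>0$, and by concavity this bound decreases linearly with the distance outside the sphere. Also $\ell_2(\theta)-\ell_2(\theta_0)\le n$, because $-\E\ell_2(\theta_0)\le n\log2$. Thus $\ell(\theta)\le\ell(\theta_0)-n$ whenever $\|\theta\|$ exceeds a fixed constant. The same holds when $\kappa$ is below a fixed constant, because $\ell(\theta)\le(\sum_iC_i)\log\kappa$.

On the remaining compact set the summands of $\ell$ have an integrable envelope. Indeed, a censored summand is nonpositive, its value at $\theta_0$ has mean at least $-2/e$, and by Jensen's inequality it lies at most a multiple of $\nu_{\theta_0}G$ below that value. The uniform law of large numbers now gives Assumption~\ref{ass}(iii).

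Finally, the Gaussian and logistic factors satisfy $\J=\E s_{\theta_0}s_{\theta_0}^\top$, so $\I$ is the variance of the observed score $\nu_{\theta_0}s_{\theta_0}$. Consistency and the third-derivative bound in Section~\ref{s:main} give the classical expansion
\begin{equation}\label{mle}
\hat\theta-\theta_0=\I^{-1}\frac1n\sum_i\nu_{i,\theta_0}s_{i,\theta_0}+o_P(n^{-1/2}).
\end{equation}
This proves asymptotic normality.\qed

\section{Proof of Lemma~\ref{lem:rule}}\label{s:rule}

We first describe the \emph{elimination move}. Suppose that more than $r+1$ objects have positive weights $b_j$ and carry vectors $z_j=(1,g_j)$ lying in a space of dimension $r+1$. Choose $e\ne0$ with $\sum_je_jz_j=0$ by a fixed rule of Gaussian elimination. Let $t_+,t_->0$ be the largest numbers with $b+t_+e\ge0$ and $b-t_-e\ge0$; they are finite because $\sum_je_j=0$. Replace $b$ by $b+t_+e$ with probability $t_-/(t_++t_-)$, and by $b-t_-e$ otherwise. This preserves $\sum_jb_jz_j$ exactly, preserves $b$ in expectation, and sets at least one weight to zero.

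Let $g$ be the composition of $s_i$ with the quantile function of $\nu_i$. It suffices to find a rule for Lebesgue measure $\mu$ on $[0,1]$ and the integrable function $g$, and then to push it forward.

Start from $R^{(0)}=\mu$. Suppose that $R^{(k)}$ is a mixture of the uniform laws on at most $r+1$ dyadic intervals of length $2^{-k}$. Halve each interval, sharing its weight equally, and attach to each half the average of $g$ over it. Apply the move until at most $r+1$ halves remain, and call the result $R^{(k+1)}$. Then $(R^{(k)})$ is a measure-valued martingale with $\E R^{(k)}=\mu$ and $R^{(k)}g=\mu g$.

For continuous $h$, the bounded martingale $R^{(k)}h$ converges. Hence $R^{(k)}$ converges weakly, almost surely, to a probability measure $R$ with $\E R=\mu$ and at most $r+1$ atoms. Moreover,
\[
\E|Rg-\mu g|\le2\mu|g-h|+\E|Rh-R^{(k)}h| .
\]
Letting $k\to\infty$ and then $h\to g$ in $L^1(\mu)$ gives $Rg=\mu g$ almost surely. Every step is measurable in the data and the pilot.\qed

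\section{Proof of Theorem~\ref{thm:main}}\label{s:main}

After a linear change of parameter, $\I=\Id$. Then $\J\succeq\Id$ and $\|\Id-\J^{-1}\|=\rho_0$. Assumption~\ref{ass}(iii) implies that, with probability tending to one, $\hat\theta$ exists and is a stationary point of $\ell$, and that it is consistent.

\paragraph{Moment bounds.} These hold for unbiased rules and $\tau\in\{1,2\}$. Put $\epsilon_0=c/22$. Let $B$ be a closed ball centred at $\theta_0$, of diameter at most $\epsilon_0$, on which Assumption~\ref{ass}(ii) holds. We work on the event that $\tilde\theta,\hat\theta\in B$.

For $\theta,\theta'\in B$ we have $|\log(p_\theta/p_{\theta'})|\le\epsilon_0G$. Let $P$ and $P'\propto(p_\theta/p_{\theta'})^\tau P$ be probability measures, and let $\varphi\ge0$ be increasing. Jensen's inequality, followed by the positive correlation of increasing functions of $G$, gives
\begin{equation}\label{tilt}
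P'\varphi(G)\le P\{\varphi(G)e^{\tau\epsilon_0G}\}\,P(e^{\tau\epsilon_0G})\le P\{\varphi(G)e^{2\tau\epsilon_0G}\}.
\end{equation}
For censored $i$, define $K_i=(R_i+\nu_i)e^{5\epsilon_0G}$ and $H_i=\nu_{i,\theta_0}e^{cG}$. Unbiasedness and \eqref{tilt} give
\[
\E_*K_i^4\le16\,\nu_ie^{20\epsilon_0G}\le16H_i .
\]
The average $\bar H=n^{-1}\sum_{C_i=0}H_i+n^{-1}\sum_{C_i=1}G_i^3$ converges almost surely to a finite constant.

Differentiating a tilted mean produces a covariance with the score: $\nabla(W_{i,\theta}h)=\tau\Cov_{W_{i,\theta}}(h,s_{i,\theta})$. Repeating this and applying \eqref{tilt}, the following are $\lesssim K_i$ uniformly over $B$:
\begin{itemize}
\item the derivatives of orders $1$ to $4$ of $\log R_i(\Lambda_{i,\theta}^\tau)$ and of $\log\nu_i\Lambda_{i,\theta}$;
\item the derivatives of order at most $2$ of $(\theta,\theta')\mapsto W_{i,\theta'}s_{i,\theta}$;
\item for a fixed $h$ of moderate growth, the derivatives of order at most $2$ of $W_{i,\theta}h$ and of $\nu_{i,\theta}h$.
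\end{itemize}
The same domination justifies differentiation under $\nu_i$. It also shows that $\nu_{i,\theta}\nabla s_{i,\theta}$ and $\Var_{\nu_{i,\theta}}(s_{i,\theta})$ have Lipschitz constants $\lesssim H_i$ on $B$. In particular $\sup_B\|\nabla^3\ell\|\lesssim n\bar H$.

\paragraph{Step 1: derivatives of the EM equation.} Define
\[
F(\theta,\theta')=\frac1n\nabla_\theta Q^\star(\theta\mid\theta')=\frac1n\sum_iW_{i,\theta'}s_{i,\theta},\qquad\text{so that}\qquad F(\theta,\theta)=\frac1n\nabla\ell^\star(\theta).
\]
At $(\tilde\theta,\tilde\theta)$ its partial derivatives are
\[
\partial_1F=\frac1n\sum_iR_i\nabla s_i,\qquad\partial_2F=\frac\tau n\sum_i\Var_{R_i}(s_i).
\]
Choose constants $a_n\to0$ with $a_n\ge n^{-1/4}$ such that $\|\hat\theta-\theta_0\|+4\delta_n\le a_n$ with probability tending to one. Let $\N$ be the closed ball of radius $2a_n$ around $\hat\theta$, and set
\[
\omega=\sup_{\N\times\N}\max\big\{\|\partial_1F+\J\|,\ \|\partial_2F-(\J-\Id)\|\big\}.
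\]
Let $e_n=o_P(1)$ be the sum of the errors in the laws of large numbers for $\nu_{i,\theta_0}\nabla s_{i,\theta_0}$ and $\Var_{\nu_{i,\theta_0}}(s_{i,\theta_0})$.

For $\tau=1$, unbiasedness and \eqref{ltv} show that the conditional means of $\partial_1F$ and $\partial_2F$ at $(\tilde\theta,\tilde\theta)$ differ from $-\J$ and $\J-\Id$ by $\lesssim e_n+v_n+\bar Ha_n$. Their conditional variances are $\lesssim\bar H/n$. The supremum of the second derivatives of $F$ has conditional mean $\lesssim\bar H$. Therefore
\begin{equation}\label{omega}
\E_*\omega\lesssim e_n+v_n+\bar Ha_n+(\bar H/n)^{1/2},
\end{equation}
and this bound holds for every pilot within $a_n/2$ of $\hat\theta$.

\paragraph{Step 2: the imputed score at the MLE.} Put
\[
D_i(\theta)=\tau^{-1}\log R_i(\Lambda_{i,\theta}^\tau)-\log\nu_i\Lambda_{i,\theta},
\]
which vanishes for uncensored $i$. Since $\sum_i\log\nu_i\Lambda_{i,\theta}=\ell(\theta)-\ell(\tilde\theta)$ and $\nabla\ell(\hat\theta)=0$,
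\[
\zeta:=F(\hat\theta,\hat\theta)=\frac1n\sum_i\nabla D_i(\hat\theta).
\]
For $\tau=1$ we have $D_i=\log(1+E_i)$, where $E_i(\theta)=(R_i-\nu_i)\Lambda_{i,\theta}/\nu_i\Lambda_{i,\theta}$. At $\tilde\theta$, $E_i=0$ and $\nabla E_i=\xi_i$. The derivatives of $E_i$ at $\tilde\theta$ of order at most three are linear in $R_i-\nu_i$, have conditional mean zero, and are $\lesssim K_i$. At $\tilde\theta$,
\[
\nabla D_i=\xi_i,\qquad\nabla^2D_i=\nabla^2E_i-\xi_i^{\otimes2},\qquad\nabla^3D_i=\nabla^3E_i-3\,\mathrm{sym}(\nabla^2E_i\otimes\xi_i)+2\xi_i^{\otimes3}.
\]
As $\|\xi_i\|^2\lesssim K_i$, it follows that, at $\tilde\theta$,
\[
\E_*\nabla D_i=0,\qquad\|\E_*\nabla^2D_i\|\le\E_*\|\xi_i\|^2,\qquad\|\E_*\nabla^3D_i\|\lesssim(H_i\,\E_*\|\xi_i\|^2)^{1/2}.
\]
The point $\hat\theta$ is fixed given the data, so Taylor's formula yields
\begin{equation}\label{bias}
\|\E_*\zeta\|\lesssim v_n\delta_n+(v_n\bar H)^{1/2}\delta_n^2+\bar H\delta_n^3\lesssim v_n\delta_n+\bar H\delta_n^3 .
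\end{equation}
Also $\|\nabla D_i(\hat\theta)-\xi_i\|\lesssim K_i\delta_n$, so independence gives
\begin{equation}\label{var}
\E_*\|\zeta-\E_*\zeta\|^2\lesssim(v_n+\bar H\delta_n^2)/n .
\end{equation}

\paragraph{Step 3: contraction.} Fix $\eta\in(0,1/4]$ with $\rho_0+\eta\le\rho(1-\eta)$. Suppose that
\begin{equation}\label{good}
\omega\le\eta,\qquad\|\zeta\|\le a_n/8,\qquad\|\tilde\theta-\hat\theta\|\le a_n/2 .
\end{equation}
By \eqref{omega}--\eqref{var}, this event has probability tending to one.

The map $\theta\mapsto\theta+F(\theta,\theta)$ has Lipschitz constant $2\eta\le1/2$ on $\N$ and moves $\hat\theta$ by $\zeta$. It therefore has a fixed point $\ts$, which is a stationary point of $\ell^\star$, with
\begin{equation}\label{fix}
\|\ts-\hat\theta\|\le2\|\zeta\| .
\end{equation}

Now take $\theta'$ with $\|\theta'-\ts\|\le a_n$; the pilot is such a point. The map $\theta\mapsto\theta+\J^{-1}F(\theta,\theta')$ has Lipschitz constant $\eta$ on $\N$. Since $F(\ts,\ts)=0$, it moves $\ts$ by at most $(\rho_0+\eta)\|\theta'-\ts\|$. By the choice of $\eta$, it sends the ball of radius $\rho\|\theta'-\ts\|$ around $\ts$ into itself, and so has a fixed point there. That point is a stationary point of the concave function $Q^\star(\cdot\mid\theta')$ at which the Hessian is negative definite. Hence it is the unique result of the M-step.

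Induction gives the geometric bound in (a). The Hessian claim follows from $\|n^{-1}\nabla^2\ell^\star+\Id\|\le2\omega$ on $\N$. Part (b) follows from \eqref{bias}, \eqref{var} and \eqref{fix}.

\paragraph{Step 4: redrawing.} With probability tending to one, $-n^{-1}\nabla^2\ell$ lies between $\Id/2$ and $2\,\Id$ on a small fixed ball around $\theta_0$. Since $\ell(\tilde\theta)=\ell(\theta_0)+o_P(n)$, Assumption~\ref{ass}(iii) places the set $\{\ell\ge\ell(\tilde\theta)\}$ inside this ball. The set is then within $2\delta_n\le a_n/2$ of $\hat\theta$, and it contains every $\vartheta_k$. Uniformly on $\N$,
\begin{equation}\label{gap}
\ell(\hat\theta)-\ell(\theta)=\tfrac n2\{1+o_P(1)\}\|\theta-\hat\theta\|^2 .
\end{equation}

Decrease $\eta$ so that also $\rho+4\eta<1$, and write $\Delta_k=\|\vartheta_k-\hat\theta\|$. The bounds \eqref{omega}--\eqref{var} are uniform in the pilot, and now $v_n=0$. So there is a set of samples, of probability tending to one, on which the following holds in every round: given the past, with probability at least $1/2$, both $\omega\le\eta$ and $\|\zeta\|\le\eta\Delta_k$.

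In such a round \eqref{good} holds. By Step 3, the output is within $\rho(1+2\eta)\Delta_k+2\eta\Delta_k\le(\rho+4\eta)\Delta_k$ of $\hat\theta$. By \eqref{gap} it is accepted, and $\ell(\hat\theta)-\ell(\vartheta_k)$ shrinks by a fixed factor less than one. This gap never increases, and such rounds occur infinitely often by the conditional Borel--Cantelli lemma. Hence $\vartheta_k\to\hat\theta$ almost surely, which proves (c).

The last assertion of the theorem follows from Proposition~\ref{prop}, Lemma~\ref{lem:rule} and (b).\qed

\section{Proofs of Theorem~\ref{thm:bal} and Corollary~\ref{cor}}

In the construction below, sums run over censored participants.

\paragraph{The coupling.} Let $h_1,h_2,\dots$ list the rational linear combinations of indicators of rational boxes in the space of $(x,y,m)$. They are dense in $L^2(\mu)$ for every finite measure $\mu$.

Fix $k$. The vector $T_i=(R_ih_1,\dots,R_ih_k)$ lies in a nonrandom cube of diameter $\Delta\ge1$. Divide the cube into $q$ numbered cells of diameter at most $1/k$, and take an integer $N\ge\max(2,qk^2\Delta^2)$. Given the data, generate $R_i$ from a uniform variable $U_i$ so that the number of the cell containing $T_i$ is nondecreasing in $U_i$. To do so, select the cell by inversion, and use the position of $U_i$ within the selected interval to draw $R_i$ given the cell.

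Cut $(0,1)$ into $N$ equal strata. Call the list of cells attained at their midpoints the \emph{type} of participant $i$. Group participants of equal type into blocks of size $N$. Fewer than $Nq^N$ are left over, and they receive independent $U_i$. Independently in each block, assign the strata to its members by a uniform random permutation, and draw each $U_i$ uniformly in its stratum. Every $R_i$ keeps its law.

Let $f_i(U_i)$ be centred and square integrable, with mean $\bar f_i(j)$ on stratum $j$. For distinct members $i,i'$ of a block, the covariance is $-\{N(N-1)\}^{-1}\sum_j\bar f_i(j)\bar f_{i'}(j)$. The sum of these covariances over the block is at most $(N-1)^{-1}\sum_i\Var_*f_i$, as in Owen (1997). Thus
\begin{equation}\label{dom}
\Var_*\sum_if_i(U_i)\le2\sum_i\Var_*f_i(U_i).
\end{equation}

For each participant, the cell changes inside at most $q$ strata. So $T_i$ differs from the centre of the cell listed for its stratum by a vector of mean square at most $k^{-2}+q\Delta^2/N\le2k^{-2}$. These centres have a constant sum over each block. By \eqref{dom},
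\[
\Var_*\sum_iR_ih_l\le4n/k^2+Nq^N\Delta^2\qquad(l\le k).
\]
Let $k=k_n\to\infty$ so slowly that the last term is $o(n)$. Then
\begin{equation}\label{balance}
n^{-1/2}\sum_i(R_i-\nu_i)h=o_P(1)
\end{equation}
for each $h=h_l$.

To extend \eqref{balance} to $h$ of moderate growth, note that $d\nu_i/d\nu_{i,\theta_0}\le e^{\epsilon_0G}\,\nu_{i,\theta_0}(e^{\epsilon_0G})$. By \eqref{dom} and the law of large numbers, the left side of \eqref{balance} for $h-h_l$ has conditional variance at most $2\mu(h-h_l)^2+o_P(1)$, where
\[
\mu f=\E\big[(1-C)\,\nu_{\theta_0}(fe^{\epsilon_0G})\,\nu_{\theta_0}(e^{\epsilon_0G})\big].
\]
By Assumption~\ref{ass}(ii), $\mu$ is finite and $h\in L^2(\mu)$. Choosing $h_l$ close to $h$ proves \eqref{balance}.

\paragraph{The estimator.} Steps 1--3 of Section~\ref{s:main} used independence only to bound variances, and \eqref{dom} serves equally well. This settles the claims about $\ts$ in case (I).

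In case (II), $2\,\E_*\Var_{R_i}(s_i)=\Var_{\nu_i}(s_i)$. Hence \eqref{omega} holds without the term $v_n$. Also $\nabla D_i(\tilde\theta)=\xi_i$, and
\[
\nabla^2D_i(\tilde\theta)=(R_i-\nu_i)\nabla s_i+2\Var_{R_i}(s_i)-\Var_{\nu_i}(s_i)
\]
has conditional mean zero. Taylor's formula and \eqref{dom} give
\[
\zeta=n^{-1}\sum_i\xi_i+O_P(\delta_nn^{-1/2}+\delta_n^2).
\]
Split $s_i=s_{i,\theta_0}+(s_i-s_{i,\theta_0})$. The first part contributes $o_P(n^{-1/2})$ by \eqref{balance}. The second is bounded by $G^2\|\tilde\theta-\theta_0\|$, so it contributes $o_P(n^{-1/2})$ by \eqref{dom}. Thus $\zeta=o_P(n^{-1/2})$, and Step 3 gives the claims about $\ts$.

\paragraph{Other functions.} In both cases $\ts-\tilde\theta$ and $\hat\theta-\tilde\theta$ are $O_P(n^{-1/2})$, and they differ by $o_P(n^{-1/2})$. Expanding at $\tilde\theta$, the left side of \eqref{allh} equals
\[
\frac1n\sum_i(R_i-\nu_i)h+\frac1n\sum_i\{\tau\Cov_{R_i}(h,s_i)-\Cov_{\nu_i}(h,s_i)\}^\top(\hat\theta-\tilde\theta)+o_P(n^{-1/2}).
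\]
The first term is $o_P(n^{-1/2})$ by \eqref{balance}. The average in the second has conditional variance $\lesssim\bar H/n$. Its conditional mean is zero in case (II). In case (I) that mean is $-n^{-1}\sum_i\E_*[\{(R_i-\nu_i)h\}\xi_i]$, whose norm is $\lesssim(v_n\bar H)^{1/2}$. This proves \eqref{allh}.\qed

\paragraph{Proof of Corollary~\ref{cor}.} The function $\phi$ is bounded. Its gradient is continuous in $\theta$, and near $\theta_0$ it is bounded by a function growing at most exponentially in the features, which is integrable. The estimation error is therefore
\[
n^{-1}\sum_i\{\phi(\boldsymbol L_i;\theta_0)-\Psi\}+\dot\Psi^\top(\ts-\theta_0)+o_P(n^{-1/2}).
\]
Replace $\ts$ by $\hat\theta$ and use \eqref{mle}. The two leading terms are uncorrelated, because the score has mean zero given $(A,\boldsymbol L)$.\qed

\section{Proof of Theorem~\ref{thm:low}}

\begin{lemma}\label{lem:comp}
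Let $R_k$ be random probability measures on a Euclidean space, each with at most $S$ atoms, such that $\E R_k$ converges weakly to a probability measure $\nu$. Along a subsequence, and on a suitable probability space, $R_k$ converges weakly almost surely to a probability measure $R$ with at most $S$ atoms and $\E R=\nu$. If $g_k\to g$ locally uniformly, $g$ is continuous, and the $g_k$ are uniformly integrable under $\E R_k$, then $\E|R_kg_k-Rg|\to0$. The same holds jointly for two such sequences.
\end{lemma}

\begin{proof}
Tightness of the mean measures and Markov's inequality imply tightness of the laws of the $R_k$. Apply the theorems of Prokhorov and Skorokhod. The probability measures with at most $S$ atoms form a weakly closed set, and $\E R=\nu$ by bounded convergence. For the claim on $g_k$, multiply by a continuous cutoff of compact support. The truncated integrals converge by bounded convergence, and uniform integrability controls the remainders.
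\end{proof}

\paragraph{Openness.} Suppose that $(x_k,\theta_k)\to(x,\theta)$, and that there are unbiased $S$-atom rules at $(x_k,\theta_k)$ with $\E\|\xi\|^2\to0$. The conditional laws converge with all their moments, so Lemma~\ref{lem:comp} gives a calibrated rule at $(x,\theta)$. Consequently, if $(x,\theta)$ is not $S$-calibrable, there is $c_0>0$ such that
\begin{equation}\label{floor}
\E\|\xi\|^2\ge c_0\quad\text{for every unbiased $S$-atom rule, throughout a neighbourhood of }(x,\theta).
\end{equation}
In particular $\Omega_S$ is open.

By \eqref{span}, a rule for $Y=0$ is calibrated exactly when it integrates $1,m,m^2,\pi$ and $\pi\psi$ correctly.

\paragraph{Four atoms do not suffice.} Fix $x$ in the support of $X$, any $(\beta,\sigma)$, and a point $m_0<\lambda$. Using the intercepts, choose $\alpha$ so that
\[
\pi(m)=\pi_k(m)=\expit z,\qquad z=k\{\psi(m)-\psi(m_0)\}.
\]
We show that this parameter is in $\Omega_4$ for all large $k$. Otherwise, for infinitely many $k$, there is an unbiased, calibrated rule $R_k$ with at most four atoms for the law
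\[
\nu^{(k)}(dm)\propto\{1-\pi_k(m)\}f(m\mid x)\,\mathbb I(m\le\lambda)\,dm .
\]
These laws converge, with all moments, to the Gaussian law $\nu$ truncated to $(-\infty,m_0]$.

Let $V_k$ be the image under $m\mapsto z$ of the measure $\pi_kR_k/\nu^{(k)}\pi_k$. By calibration, $V_k$ is a probability measure whose mean is nonrandom. Let $\tilde f$ be the density of $\psi(M^\dagger)$ restricted to $\{M^\dagger\le\lambda\}$. It is bounded, and it is continuous and positive at $\psi(m_0)$. The measure $\E V_k$ has density proportional to
\[
\expit(z)\{1-\expit(z)\}\,\tilde f\{\psi(m_0)+z/k\}.
\]
By dominated convergence, $\nu^{(k)}\pi_k=O(1/k)$, and $\E V_k$ converges with all moments to the standard logistic law.

Lemma~\ref{lem:comp} gives a joint limit $(R,V)$. Here $\E R=\nu$, and $R$ almost surely has the mean $\bar m$ and the variance $\varsigma^2>0$ of $\nu$. Likewise $\E V$ is the logistic law, and $V$ almost surely has mean zero. If $V$ had a single atom it would equal $\delta_0$. This has probability zero, since the logistic law has no atom. So $V$ has at least two atoms.

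We claim that $R$ and $V$ have at most four atoms in total. Fix a sample point and label the four atoms of $R_k$. Pass to a subsequence along which their positions and weights, under both $R_k$ and $V_k$, converge in the extended reals. Suppose that a label has positive limiting weight under $V_k$. Since $V_k$ converges to a probability measure, its position $z$ stays bounded. Its weight under $R_k$ is then at most $\nu^{(k)}\pi_k/\expit z$, which tends to zero. No label can therefore give an atom to both limits, and the claim follows.

Thus $R$ has exactly two atoms $m_1<\bar m<m_2\le m_0$, and $(\bar m-m_1)(m_2-\bar m)=\varsigma^2$. So $R$ never charges the interval $\big(\bar m-\varsigma^2/(m_0-\bar m),\ \bar m\big)$. This contradicts $\E R=\nu$.

\paragraph{Three atoms do not suffice.} Let $\psi(m)=m$ and $\alpha_1\ne0$. Choose $x$ in the support with $\alpha_1^\top x_1\ne0$, and let $z$ be the linear predictor, a nonconstant affine function of $m$. After multiplication by $1+e^z$, the five functions span the same space as
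\[
1,\qquad z,\qquad e^z,\qquad ze^z,\qquad z^2(1+e^z).
\]
With $\partial=d/dz$, the operator $\partial^2(\partial-1)^2$ annihilates the first four and sends the last to $2+2e^z>0$. By Rolle's theorem, a nonzero combination of the first four has at most three real zeros, and a nonzero combination of all five has at most four. So both $\{1,m,\pi,\pi m\}$ and $\{1,m,m^2,\pi,\pi m\}$ are Chebyshev systems. A nonzero finitely supported signed measure that annihilates such a system of $j$ functions has at least $j$ sign changes (Karlin and Studden, 1966).

Let $\mathcal R$ be the set of calibrated probability measures on $(-\infty,\lambda]$ with at most three atoms. If there were an unbiased, calibrated three-atom rule, the atoms of the members of $\mathcal R$ would be dense in $(-\infty,\lambda]$. The difference of two distinct members has five sign changes. Hence every member has exactly three atoms $m_1<m_2<m_3$, and the atoms of distinct members interlace. It follows that $\mathcal R$ is totally ordered coordinatewise. By density,
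\[
\inf m_1=-\infty,\qquad\sup m_1=\inf m_2=:c_1,\qquad\sup m_2=\inf m_3=:c_2,\qquad\sup m_3=\lambda .
\]

Along a sequence approaching the three suprema, we obtain a limit $R^+\in\mathcal R$ supported on $\{c_1,c_2,\lambda\}$. Along a sequence approaching the three infima, the weight of $m_1$ is $O(m_1^{-2})$, because the second moment is fixed. This gives a limit $R^-$ supported on $\{c_1,c_2\}$ that integrates $1,m,\pi$ and $\pi m$ correctly. The difference $R^+-R^-$ annihilates these four functions and is supported on three points, so it vanishes. Then $R^+$ is a member of $\mathcal R$ with at most two atoms, a contradiction. This completes the proof of (a).

\paragraph{Proof of (b).} With probability tending to one, the pilot and a positive fraction of the participants with $C_i=Y_i=0$ fall in the neighbourhood of \eqref{floor}. So $v_n$ is bounded below by a positive constant.

In the notation of Section~\ref{s:main}, $\nabla\ell^\star(\hat\theta)=\sum_i\nabla D_i(\hat\theta)$ is a sum of conditionally independent terms, and $\|\nabla D_i(\hat\theta)-\xi_i\|\lesssim K_i\delta_n$. Its total conditional variance is at least $nv_n/2-O(n\bar H\delta_n^2)$, which is of order $n$. The conditional third absolute moments of the terms sum to $O(n\bar H)$. Applying the Berry--Esseen inequality to the coordinate of largest variance gives
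\[
\limsup_n\P\big(\|\nabla\ell^\star(\hat\theta)\|\le t\sqrt n\big)\lesssim t\qquad(t>0).
\]
A stationary point within $\epsilon n^{-1/2}$ of $\hat\theta$ forces $\|\nabla\ell^\star(\hat\theta)\|\le\epsilon\sqrt n\,Z_n$, where $Z_n=n^{-1}\sup_B\|\nabla^2\ell^\star\|=O_P(1)$. The upper limit of its probability is therefore at most $\limsup_n\P(Z_n>\epsilon^{-1/2})+O(\epsilon^{1/2})$. This tends to zero with $\epsilon$.

\paragraph{Proof of (c).} Suppose that \eqref{faith} and \eqref{info} both hold, and write $W_i=W_{i,\theta^\star}$. Direct differentiation gives
\[
-\frac1n\nabla^2\ell^\star(\theta^\star)=-\frac1n\sum_iW_i\nabla s_{i,\theta^\star}-\frac1n\sum_i\Var_{W_i}(s_{i,\theta^\star}).
\]
On $\{m\le\lambda\}$ the envelope $G$ has polynomial growth, so $n^{-1}\sum_iW_iG^3=O_P(1)$ by \eqref{faith}. We may therefore replace $s_{i,\theta^\star}$ by $s_{i,\theta_0}$ at a cost of $o_P(1)$. The first term on the right then tends to $\J$, and \eqref{info} becomes
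\begin{equation}\label{match}
\frac1n\sum_{C_i=0}\Var_{W_i}(s_{i,\theta_0})\to\E\Var_{\nu_{\theta_0}}(s_{\theta_0}).
\end{equation}

Along a subsequence, choose realizations for which \eqref{match} holds and \eqref{faith} holds for $h=1$, for $h=G^4$ and for a countable convergence-determining family. Pick a censored participant uniformly at random, and apply Lemma~\ref{lem:comp} to $\delta_{(X_i,Y_i)}\otimes W_i$. The limit has the form $\delta_{(X,Y)}\otimes W$. Here $(X,Y)$ has its true law given $C=0$, the measure $W$ has at most $S$ atoms, and $\E(W\mid X,Y)=\nu_{\theta_0}$.

The bound on the mean of $G^4$ gives uniform integrability, so \eqref{match} implies $\E\Var_W(s_{\theta_0})=\E\Var_{\nu_{\theta_0}}(s_{\theta_0})$ under this limit law. By the law of total variance, $Ws_{\theta_0}=\nu_{\theta_0}s_{\theta_0}$ almost surely. Since $\P(C=0,Y=0\mid X)>0$, the pair $(x,\theta_0)$ is $S$-calibrable for almost every $x$. But by \eqref{floor}, calibrability fails on an open set that meets the support of $X$. This contradiction proves (c).\qed

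\section*{References}
{\small
\begin{list}{}{\leftmargin1.5em\itemindent-1.5em\itemsep0pt}
\item Capp\'e, O., Douc, R., Moulines, E. and Robert, C. (2002). On the convergence of the Monte Carlo maximum likelihood method for latent variable models. \emph{Scand. J. Statist.} 29, 615--635.
\item Chauvet, G., Deville, J.-C. and Haziza, D. (2011). On balanced random imputation in surveys. \emph{Biometrika} 98, 459--471.
\item Deville, J.-C. and Till\'e, Y. (2004). Efficient balanced sampling: the cube method. \emph{Biometrika} 91, 893--912.
\item Forneron, J.-J. (2019). A scrambled method of moments. Preprint.
\item Frazier, D. T., Loaiza-Maya, R. and Nibbering, D. (2026). Scalable likelihood-based inference for limited dependent variable models. arXiv:2608.13851.
\item Griebel, M., Heiss, F., Oettershagen, J. and Weiser, C. (2019). Maximum approximated likelihood estimation. arXiv:1908.04110.
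\item Hajivassiliou, V. A. and McFadden, D. L. (1998). The method of simulated scores for the estimation of LDV models. \emph{Econometrica} 66, 863--896.
\item Jiang, C., Hughes, M. D. and Hejazi, N. S. (2026). Evaluating causal indirect effects when mediators are left-censored by assay limit of quantification. arXiv:2605.20615.
\item Karlin, S. and Studden, W. J. (1966). \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience.
\item Karr, A. F. (1983). Extreme points of certain sets of probability measures, with applications. \emph{Math. Oper. Res.} 8, 74--85.
\item Kim, J. K. (2011). Parametric fractional imputation for missing data analysis. \emph{Biometrika} 98, 119--132.
\item Lee, L.-F. (1995). Asymptotic bias in simulated maximum likelihood estimation of discrete choice models. \emph{Econometric Theory} 11, 437--483.
\item Li, Y. and Turner, R. E. (2016). R\'enyi divergence variational inference. arXiv:1602.02311.
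\item Louis, T. A. (1982). Finding the observed information matrix when using the EM algorithm. \emph{J. R. Statist. Soc. B} 44, 226--233.
\item McKay, M. D., Beckman, R. J. and Conover, W. J. (1979). A comparison of three methods for selecting values of input variables in the analysis of output from a computer code. \emph{Technometrics} 21, 239--245.
\item Mendes, E. F. (2026). Inference at a computational budget for integrated likelihood models. arXiv:2612.23338.
\item Olsen, R. J. (1978). Note on the uniqueness of the maximum likelihood estimator for the Tobit model. \emph{Econometrica} 46, 1211--1215.
\item Owen, A. B. (1997). Monte Carlo variance of scrambled net quadrature. \emph{SIAM J. Numer. Anal.} 34, 1884--1910.
\item Pearl, J. (2001). Direct and indirect effects. \emph{Proc. 17th Conf. Uncertainty in Artificial Intelligence}, 411--420.
\item Ueda, N. and Nakano, R. (1998). Deterministic annealing EM algorithm. \emph{Neural Networks} 11, 271--282.
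\item Winkler, G. (1988). Extreme points of moment sets. \emph{Math. Oper. Res.} 13, 581--587.
\item Yang, S. and Kim, J. K. (2016). Fractional imputation in survey sampling: a comparative review. \emph{Statist. Sci.} 31, 415--432.
\end{list}}

\end{document}
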